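\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\begin{document}

\title{HYPERSURFACES OF REVOLUTION MOVING BY HORIZONTAL MEAN CURVATURE IN THE HEISENBERG GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We follow the horizontal mean curvature flow in $\HH^n$ through its singularities, starting from a rotated graph which is either smooth with non-flat poles or unimodal. No mean convexity is assumed. The flow does not fatten, it has \textbf{finitely many singular points}, and its arrival time is $C^\infty$ near each of them. In the unimodal case, which includes every convex body of revolution without a flat top or bottom, the hypersurface is smooth at all positive times until it shrinks to a point, and its limiting shape is an \textbf{ellipsoid}.
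\end{abstract}

\section{Introduction.}

Let $\HH^n=\R^{2n}\times\R$ be the Heisenberg group, with coordinates $(x,z)$ and horizontal vector fields $X_i=\partial_{x_i}+\frac12(Jx)_i\partial_z$, $1\le i\le 2n$, where $J$ is the standard complex structure. A family of hypersurfaces moves by \emph{horizontal mean curvature} if it is the zero set of a solution of
\begin{equation}\label{level}
w_t=\sum_{i,j}(\delta_{ij}-\nu_i\nu_j)X_iX_jw,\qquad \nu=\frac{Xw}{|Xw|}.
\end{equation}
The equation is undefined where $Xw=0$, and such \emph{characteristic points} occur even on smooth hypersurfaces. We use the weak solutions of Capogna and Citti \cite{CC}. Thus $w$ is continuous, and at each local maximum (minimum) of $w-\phi$, with $\phi$ smooth and $t>0$, the test function $\phi$ satisfies (\ref{level}) with $\le$ (with $\ge$). If $X\phi=0$ there, this is required only for some vector $\nu$ with $|\nu|\le1$.

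We want to know which singularities form, and with what shape a convex body disappears. In Euclidean space, convex hypersurfaces become round (Huisken \cite{H}). Rotated graphs have finitely many singular points and do not fatten (Altschuler, Angenent and Giga \cite{AAG}).

Much less is known in $\HH^n$. Weak solutions were constructed in \cite{CC} and \cite{DDR}. Ferrari, Liu and Manfredi \cite{FLM} proved existence, uniqueness and finite time extinction for axisymmetric solutions in $\HH^1$. More recently, mean convex sets have been studied in \cite{BFF}, and a semi-discrete scheme in \cite{CNP}. To our knowledge, the singularity of a closed surface has been described only in explicit examples, the main one being the following.

\begin{theorem}\label{FLM}
(\emph{Ferrari, Liu, Manfredi} \cite{FLM}) In $\HH^1$ the gauge sphere $|x|^4+16z^2=r^4$ evolves by $|x|^4+12t|x|^2+16z^2+12t^2=r^4$. It disappears at $t=r^2/\sqrt{12}$, and after Euclidean rescaling it converges to an ellipsoid.
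\end{theorem}

Put $s=|x|^2/4$ and $\beta=n-\frac12$. Our initial set is $\Omega_0=\{s<u_0(z)\}$, where $u_0\in C(\R)$ is positive on a bounded interval $(a,b)$ and zero elsewhere. Throughout, we assume one of two conditions:
\begin{itemize}
\item[(S)] $u_0\in C^\infty[a,b]$ and $u_0'(a)>0>u_0'(b)$;
\item[(U)] $u_0$ is unimodal, that is, first nondecreasing and then nonincreasing.
\end{itemize}
Condition (S) allows any number of necks. Condition (U) holds for every convex body of revolution whose boundary contains no horizontal disc, such as the Euclidean ball, the gauge ball and Pansu's ball.

As computed in Section \ref{back}, the hypersurface $\Sigma_t=\{s=u(z,t)\}$ moves by (\ref{level}) when
\begin{equation}\label{pde}
u_t=u_+\,\frac{u_{zz}}{1+u_z^2}-\beta,\qquad u_+=\max(u,0).
\end{equation}
Where $u<0$ the slice of $\Sigma_t$ is empty, and the negative values only record how long ago it vanished. We construct a solution $u$ in Section \ref{basic}. Let $T(z)$ be the first time at which $u(z,\cdot)$ vanishes. Our results are as follows.
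\begin{itemize}
\item $T$ is smooth, and $u$ is smooth up to the curve $t=T(z)$, even where the topology of $\Sigma_t$ changes. The singular points of the flow correspond to the critical points of $T$ (Theorem \ref{reg}).
\item Under (S) there are finitely many singular points (Theorem \ref{finite}).
\item Under (U) there is exactly one, and the limiting shape is an ellipsoid of revolution. Every ratio of the axes occurs (Theorem \ref{ellipsoid}).
\item For weak solutions of (\ref{level}) that start from $\Omega_0$ and are positive at infinity, symmetric or not, the zero set is $\Sigma_t$ (Theorem \ref{ident}).
\end{itemize}
So the theorem of \cite{AAG} holds in $\HH^n$, while the roundness in Huisken's theorem is replaced by the behavior in Theorem \ref{FLM}. The regularity is better than in Euclidean space. There the generic neckpinch has a logarithmic correction (see \cite{AV}), and the arrival time of a convex hypersurface need not be $C^3$ \cite{Se}.

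The main step is to show that $u$ is asymptotically linear wherever it first reaches zero (Lemma \ref{flat}). We use no monotonicity formula of Huisken's kind. Instead we extract a dissipation from the inequality satisfied by $|u_{zz}|$, by means of test functions whose convex part is spread over many scales.

The linear functions $mz-\beta t+c$ are travelling waves of (\ref{pde}), and they describe translating paraboloids. Bounding a derivative by a Sturmian comparison with a family of travelling waves is a device of Angenent \cite{A2}, extended to powers of curvature by Lin, Poon and Tsai \cite{LPT}. We use a version of it, for tangencies, in Section \ref{sing}. The reflection argument in that section is of the kind used in \cite{CM} and \cite{AAG}, and the dilation argument in Section \ref{back} is the usual one for star-shaped sets \cite{BSS}.

\section{Some a priori estimates.}\label{basic}

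Let $M=\max u_0$, and let $u_0^\e$ be the mollification of $u_0$ at scale $\e\le1$ by a compactly supported log-concave kernel. In case (U) it is again unimodal \cite{I}. Put $\psi(s)=\frac12(s+\sqrt{s^2+\e^2})$, so that $s_+<\psi\le s_++\e/2$ and $0<\psi'<1$. We solve
\begin{equation}\label{approx}
u^\e_t=\psi(u^\e)\,\theta^\e_z-\beta,\qquad \theta^\e=\arctan u^\e_z,\qquad u^\e(\cdot,0)=u_0^\e .
\end{equation}
The maximum principle gives $0\le u^\e+\beta t\le M$ and $|u^\e_z|\le\sup|(u_0^\e)'|$. Hence there is a global smooth solution \cite{LSU}, and $u^\e_z\to0$ as $|z|\to\infty$. In case (U), Sturm's theorem keeps $u^\e(\cdot,t)$ unimodal. We write $A^\e=\psi(u^\e)\cos^2\theta^\e$ for the diffusion coefficient.

\begin{lemma}\label{grad}
(\emph{gradient estimate}) For every $\delta>0$ there is $L_\delta$, independent of $\e$, such that $|u_z^\e|\le L_\delta$ wherever $t\ge\delta$ and $u^\e+\beta t\ge\beta\delta$.
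\end{lemma}

\begin{proof}
We drop the index $\e$ and may take $\delta\le1$ small. The operator $\LL=\partial_t-A\partial_z^2-\psi'\sin\theta\cos\theta\,\partial_z$ annihilates $\theta$, and
\[
\LL[g(u,t)]=g_t-(\beta+\psi'\sin^2\theta)g_s-\psi\sin^2\theta\,g_{ss}.
\]
Take $g=(\sigma/R)^{K/t}$, where $\sigma=(s+t^2)_+$, $R=2M+2$ and $K=2R+9$. For $s\le M$ and $t\le\delta$ we have $g\le\frac12$, and $g\to0$ uniformly as $t\to0$.

Suppose that $|\theta|+g(u,t)$ first reaches $\pi/2$ at some time $t\le\delta$. At that point $g>0$ and $\sin^2\theta\ge\frac12$, so $g_t\ge\beta g_s+\frac12s_+g_{ss}$. Multiplying by $t^2\sigma/(Kg)$ gives
\[
\sigma\log(R/\sigma)+2t^2\ \ge\ \beta t+(K-t)\frac{s_+}{2\sigma}.
\]
If $s\ge t^2$, the left side is at most $R/e+2$ and the right side exceeds $R/2+2$. If $s<t^2$, then $\sigma\le2t^2$ and the left side is $o(t)$. For small $\delta$ both cases are impossible.

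For $t\ge\delta$, the function $g(u+\beta(t-\delta),\delta)$ is a subsolution of $\LL$, because $g_s,g_{ss}\ge0$. Hence $|\theta|+g(u+\beta(t-\delta),\delta)\le\pi/2$. Where $u+\beta t\ge\beta\delta$, the second term is at least $(\delta^2/R)^{K/\delta}$.
\end{proof}

\begin{lemma}\label{limit}
(\emph{the limit solution}) Along a sequence $\e\to0$, the functions $u^\e$ converge locally uniformly to a continuous $u$ with $u(\cdot,0)=u_0$. Moreover:
\begin{itemize}
\item[(i)] In $P=\{u>0,\ t>0\}$ the convergence is smooth, and $u$ solves (\ref{pde}) and is analytic in $z$. In case (S), $u$ is smooth up to $(a,b)\times\{0\}$.
\item[(ii)] $u_t=-\beta$ in $\{u<0\}$.
\item[(iii)] $u(z,t)\le-\beta t/2$ for $z\notin(a,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $v=u^\e+\beta t\ge0$ solves $v_t=A^\e v_{zz}$ with $0\le A^\e\le M+1$. The barriers
\[
v(z',t')\pm\big[\eta+C_\eta\big((z-z')^2+2(t-t')\sup A^\e\big)\big]
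\]
turn a modulus of continuity in $z$ into one in $t$. In particular $v$ is uniformly close to $u_0^\e$ for $t\le\delta$, if $\delta$ is small. For $t\ge\delta$, the function $\max(v,\beta\delta)$ is $L_\delta$-Lipschitz in $z$. As $\delta$ is arbitrary, the family is equicontinuous.

Part (i) follows from Lemma \ref{grad} and the regularity theory of uniformly parabolic equations \cite{LSU}, \cite{F}. On a compact rectangle in $\{u<0\}$ we have $A^\e\to0$, and the same barriers give (ii).

For (iii), let $H$ solve $HH''=\frac\beta4(1+H'^2)$ with $H(0)=1$ and $H'(0)=0$. Set $H=\infty$ outside its interval of existence. Since $1+H'^2=H^{\beta/2}$, it grows superlinearly. Put $h(z)=\eta H((z-z_1)/\eta)$. For $\e\le\eta$ we have $\psi(h-\beta t/2)<2h$, so $h-\beta t/2$ is a strict supersolution of (\ref{approx}). If $z_1\notin[a,b]$ and $\eta,\e$ are small, then $h>u_0^\e$. Thus $u(z_1,t)\le\eta-\beta t/2$, and we let $\eta\to0$.
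\end{proof}

We fix this sequence and this $u$. For $z\in(a,b)$, let $T(z)\in(0,M/\beta]$ be the first zero of $u(z,\cdot)$. In $P$ we write
\[
\theta=\arctan u_z,\qquad D=\cos\theta\,\partial_z,\qquad \kappa=D\theta .
\]
Thus $D$ is the arclength derivative along the graph of $u$, and $\kappa$ is its curvature.

Call a rectangle \emph{good} if $|u_z^\e|\le L$ on it for some $L$ and all small $\e$. By Lemma \ref{grad}, each compact segment $\{z_0\}\times[t_1,t_2]$ in $\{u\ge0,\ t>0\}$ has a good rectangle as a neighborhood. In case (S) every rectangle in $\{t\ge0\}$ is good.

\begin{lemma}\label{local}
(\emph{local estimates}) On compact subsets of the interior of a good rectangle the following hold.
\begin{itemize}
\item[(i)] $|u(z,t)-u(z',t')|\le C\big(|z-z'|+|t-t'|+\sqrt{|u(z',t')|\,|t-t'|}\big)$ for nearby points.
\item[(ii)] $\iint\psi(u^\e)(\theta_z^\e)^2\le C$, and $u_t\in L^2$ satisfies $u_t=-\beta$ almost everywhere on $\{u\le0\}$.
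\item[(iii)] At points where $u>0$ is small, $|D^k\kappa|\le C_ku^{-k-1}$ for $k\ge0$, and $u|\kappa|\le C\operatorname{osc}\theta$. The oscillation is taken over a square of side $cu$ about the point.
\end{itemize}
In case (S), part (i) holds down to $t=0$, and so does $u|\kappa|\le C(\operatorname{osc}\theta+u)$.
\end{lemma}

\begin{proof}
(i) Let $r=|u(z',t')|$ and $\tau=|t-t'|$. Let $O$ be the oscillation of $u$ on $[z'-h,z'+h]$ between the times $t'$ and $t$. Multiply (\ref{approx}) by a bump function of unit mass and width $h$, and integrate by parts. As $|\theta^\e|\le\pi/2$, in the limit we get
\[
O\le4Lh+C\tau\big(1+(r+O)/h\big).
\]
Choose $h=2C\tau+\sqrt{r\tau}$.

(ii) Let $\Gamma(p)=\int_0^p\arctan$, and let $\zeta(z)$ be a cutoff. Then
\[
\frac{d}{dt}\int\zeta^2\Gamma(u_z^\e)=-\int\zeta^2\psi\,(\theta^\e_z)^2-2\int\zeta\zeta'\theta^\e\psi\,\theta_z^\e ,
\]
and the bound follows from Cauchy's inequality. Passing to the limit in $u^\e_t+\beta=\sqrt\psi\cdot\sqrt\psi\,\theta^\e_z$, we see that $u_t+\beta$ is $\sqrt{u_+}$ times an $L^2$ function.

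(iii) If $u(z',t')=r$, then $r^{-1}u(z'+ry,t'+r\tau)$ solves (\ref{pde}). By (i) it lies between $\frac12$ and $2$ on a square of fixed size. Interior estimates bound all its derivatives. They also apply to the linear equation satisfied by $\theta$ minus a constant. In case (S) we use the estimates up to the initial time, noting that the derivatives of order at least two of the rescaled initial datum are $O(r)$.
\end{proof}

\section{Reaching the axis costs no regularity.}

\begin{theorem}\label{reg}
(\emph{smoothness up to the axis}) The function $T$ is smooth on $(a,b)$ and tends to $0$ at $a$ and $b$. We have $P=\{a<z<b,\ 0<t<T(z)\}$, and $u=\beta(T(z)-t)$ for $t\ge T(z)$. The restriction $u|_P$ extends to a $C^\infty$ function across the graph of $T$. On this graph
\begin{equation}\label{Tder}
\beta T'=u_z,\qquad \beta T''=(1+\beta^{-1}\sin^2\theta)\,u_{zz}.
\end{equation}
In case (S), $u_z$ is continuous on $\overline P$ and $u_{zz}$ is bounded on $P$.
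\end{theorem}

\subsection{Barriers which blow up on the axis.}

In $P$ we define
\[
\LL_j=\partial_t-u\cos^2\theta\,\partial_z^2-j\sin\theta\cos\theta\,\partial_z=\partial_t-uD^2-(u\kappa\tan\theta+j\sin\theta)D .
\]
Equation (\ref{pde}) gives $\LL_ju=-\beta-j\sin^2\theta$ and $\LL_1\theta=0$. The latter reads $\theta_t=uD\kappa+\kappa\sin\theta+u\kappa^2\tan\theta$. Using also $Du=\sin\theta$ and $[\partial_t,D]=-\theta_t\tan\theta\,D$, we find
\[
\LL_{j+1}Df=D\LL_jf+(u\kappa^2+j\kappa\cos\theta)Df .
\]
Therefore, by induction,
\begin{equation}\label{kappa}
\LL_2\kappa=(u\kappa+\cos\theta)\kappa^2,\qquad \LL_{k+2}D^k\kappa=B_kD^k\kappa+R_k\quad(k\ge1),
\end{equation}
where $B_k$ and $R_k$ are polynomials in $u,\sin\theta,\cos\theta,\kappa,\dots,D^{k-1}\kappa$.

\begin{lemma}\label{barrier}
(\emph{singular supersolutions}) Let $j\ge1$ and $0<\gamma\le j-1+\beta/4$. Let $\varphi\ge0$ be smooth, with $|\LL_j\varphi|+(\gamma+1)(2|\varphi_z|+\varphi_z^2)\le\beta/4$. Then in $P$
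\[
\LL_j(u+\varphi)^{-\gamma}\ge\tfrac12\beta\gamma\,(u+\varphi)^{-\gamma-1}.
\]
\end{lemma}

\begin{proof}
Since $u\le u+\varphi$, the left side is at least $\gamma(u+\varphi)^{-\gamma-1}$ times
\[
\beta+j\sin^2\theta-\LL_j\varphi-(\gamma+1)(\sin\theta+\varphi_z\cos\theta)^2\ \ge\ \beta/2 .
\]
\end{proof}

In particular, \emph{the maximum principle for bounded subsolutions of $\LL_j$ needs no boundary condition on $\{u=0\}$}. One subtracts $\eta u^{-\beta/4}$ and lets $\eta\to0$. We shall use this freely.

\subsection{Flatness at the first contact.}

\begin{lemma}\label{flat}
(\emph{linear blow-up}) Let $z_0\in(a,b)$ and $t_0=T(z_0)$. There is $m\in\R$ with the following property. For all $K,\eta>0$ there are arbitrarily small $r>0$ such that
\[
|\theta(z,t_0-r)-\arctan m|\le\eta\quad\text{whenever }|z-z_0|\le Kr\text{ and }u(z,t_0-r)\ge\eta r .
\]
\end{lemma}

\begin{proof}
Assume $z_0=0$. Fix $t_1\in(0,t_0)$ and a good rectangle around $\{0\}\times[t_1,t_0]$, so narrow that $u>0$ on its slice $t=t_1$.

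\emph{Step 1: the total curvature is locally bounded.} The function $q=u^\e_{zz}$ solves $q_t=(A^\e q)_{zz}$. By Kato's inequality, for $0\le\chi\in C_c^\infty(\R)$,
\begin{equation}\label{kato}
\int\chi|q|\,dz\,\Big|_{t}^{t'}\le\int_t^{t'}\!\!\int\chi''A^\e|q| ,\qquad t<t'.
\end{equation}
By Lemma \ref{local}(ii), $A^\e|q|=\psi|\theta^\e_z|$ is bounded in $L^1_{\rm loc}$. At time $t_1$ the convergence is smooth. Hence $\int_I|q|\,dz\le C_1$ for $t_1\le t\le t_0$, where $I$ is a fixed neighborhood of $0$.

\emph{Step 2: a scale with little diffusion.} Let $k\ge2$ be an integer. Choose an even $Z\in C_c^\infty(\R)$, nonincreasing on $[0,\infty)$ and constant for $|y|\le1/(2k)$, such that
\[
Z''\le-1\quad\text{for }1/k\le|y|\le k,\qquad (1+|y|)Z''\le1/k\quad\text{on }\R .
\]
This is possible because $\int^\infty dy/(1+y)=\infty$, which lets $Z'$ return to zero. Let $Z$ be supported in $[-R,R]$ and put $\varrho=1/(2kR)$. Then $Z(y/\varrho)\le Z(y)$. For small $r$ define
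\[
F(r)=\int Z(z/r)\,|q(z,t_0-r)|\,dz,\qquad E(r)=\frac1{r^2}\int_{t_0-r}^{t_0-\varrho r}\!\!\int_{r/k\le|z|\le kr}A^\e|q| .
\]
By Lemma \ref{local}(i), if $\e$ is small in terms of $r$, then $A^\e\le C(r+|z|)$ for $z$ near $0$ and $t_0-r\le t\le t_0$. So (\ref{kato}) with $\chi=Z(z/r)$ gives
\[
F(\varrho r)\le F(r)-E(r)+C_2/k ,
\]
where $C_2$ does not depend on $k$. Also $0\le F\le C_1Z(0)$.

Take $r_0\le1/k$ small and $N\ge kC_1Z(0)$, and consider the scales $\varrho^ir_0$ with $0\le i<N$. Take $\e=\e_k$ so small that the above inequality holds at all of them, and that $|u^\e-u|\le\varrho^Nr_0/k$ in the rectangle. Summing over $i$, we find among these scales one, $r_k$, with $E(r_k)\le(C_2+1)/k$.

\emph{Step 3: the limit.} By Lemma \ref{local}(i), a subsequence of $r_k^{-1}u(r_ky,t_0+r_k\tau)$ converges locally uniformly to a function $U$. It is $L$-Lipschitz in $y$, and $U(0,0)=0$. The same rescalings of $u^{\e_k}$ also converge to $U$. Since $u_t^\e+\beta=A^\e q$ and $E(r_k)\to0$, we get $U_\tau=-\beta$ for $y\ne0$ and $-1<\tau<0$. By continuity,
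\[
U(y,\tau)=U(y,0)-\beta\tau,\qquad-1\le\tau\le0 .
\]
In $\{U>0\}$ the rescalings of $u$ converge smoothly and $U$ solves (\ref{pde}). Hence $U_{yy}=0$ there when $-1<\tau<0$. As $U(y,-\frac34)>0$ for $|y|\le\beta/(2L)$, we conclude that $U=my-\beta\tau$ for these $y$ and $-1\le\tau\le0$. Now fix $\lambda\in(0,\frac12)$ with $K\lambda\le\beta/(2L)$, and take $r=\lambda r_k$ with $k$ large.
\end{proof}

\begin{lemma}\label{small}
(\emph{continuity of the slope}) As $(z,t)\to(z_0,T(z_0))$ within $P$, the angle $\theta$ has a limit and $u\kappa\to0$. In case (S) the same holds at $(a,0)$ and $(b,0)$, where $u_z$ tends to $u_0'(a)$ and $u_0'(b)$.
\end{lemma}

\begin{proof}
Take $K,\eta,r$ as in Lemma \ref{flat} and put $t_1=t_0-r$. Let $Q=\{|z-z_0|\le Kr,\ |t-t_0|\le r\}$ and $V=\sqrt{(z-z_0)^2+r^2}$. By Lemma \ref{local}(i), $u\le CV$ in $Q$. So $|\LL_1V|\le C_3$ in $Q\cap P$, with $C_3$ independent of $K,\eta,r$. By Lemma \ref{barrier},
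\[
\Psi=\eta+\pi\left(\frac{\eta r}{u+\beta(t-t_1)/4}\right)^{\beta/4}+\pi\,\frac{V+C_3(t-t_1)}{Kr}
\]
satisfies $\LL_1\Psi\ge0$. It dominates $|\theta-\arctan m|$ on the bottom and the sides of $Q$, and hence in $Q\cap P$. Close to $(z_0,t_0)$ we have $\Psi\le\eta+\pi(5\eta/\beta)^{\beta/4}+C/K$, which is as small as we please. So $\theta$ has a limit, and Lemma \ref{local}(iii) gives $u\kappa\to0$.

At $(a,0)$ we use $Q=\{|z-a|\le Kr,\ 0\le t\le r\}$, $t_1=0$ and $m=u_0'(a)$, and omit the middle term of $\Psi$. The point $(b,0)$ is treated in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{reg}.}

Let $t_0=T(z_0)$ and $\e_0=1/20$. Choose a rectangle $Q$ centered at $(z_0,t_0)$ with $u|\kappa|\le\e_0$ in $Q\cap P$. Let $\varphi\ge0$ be smooth, zero on the bottom and the sides of $Q$, positive at its center, and small enough for Lemma \ref{barrier}. For $\eta>0$ put
\[
W=u+\varphi,\qquad\Psi=\e_0W^{-1}+\eta u^{-1-\beta/4},\qquad Y=\e_0W^{-2}+\eta u^{-2-\beta/4}.
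\]
Then $\LL_2\Psi\ge\frac\beta2Y\ge\frac14Y$. We have $|\kappa|<\Psi$ on the bottom and the sides of $Q$, and also near $\{u=0\}$. At a first point where $|\kappa|=\Psi$,
\[
\kappa^2=\Psi\cdot\e_0W^{-1}+|\kappa|\cdot\eta u^{-1-\beta/4}\le2\e_0Y .
\]
So (\ref{kappa}) gives $|\LL_2\kappa|\le2\kappa^2\le\frac15Y<\LL_2\Psi$, which is impossible at such a point. Letting $\eta\to0$ we obtain $|\kappa|\le\e_0/W$. Thus $\kappa$ is bounded near $(z_0,t_0)$.

In case (S) the same argument works at $(a,0)$ and $(b,0)$. There $\varphi$ vanishes only on the sides of $Q$, and we take $Q$ and $\varphi$ so small that $|\kappa|W\le\e_0$ at $t=0$.

Suppose now that $\kappa,\dots,D^{k-1}\kappa$ are bounded in $Q\cap P$, after shrinking $Q$. Then $|\LL_{k+2}D^k\kappa|\le C(1+|D^k\kappa|)$ by (\ref{kappa}), and $|D^k\kappa|\le Cu^{-k-1}$ by Lemma \ref{local}(iii). With a new $\varphi$ and large constants $\Lambda$ and $C'$, Lemma \ref{barrier} lets us compare $\pm D^k\kappa$ with
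\[
e^{\Lambda t}\big(C'W^{-k-1}+\eta u^{-k-1-\beta/4}\big).
\]
Letting $\eta\to0$ bounds $D^k\kappa$ near $(z_0,t_0)$. By induction and (\ref{pde}), each derivative of $u$ is bounded in $P$ near $(z_0,t_0)$.

In particular $u_t\le-\beta/2$ in $P$ near this point. By Lemma \ref{local}(ii), this holds almost everywhere in a full neighborhood, so $u$ is strictly decreasing in $t$ there. Hence $u(z_0,\cdot)$ becomes negative at $t_0$. By Lemma \ref{limit}(ii) it equals $\beta(t_0-t)$ from then on. As $z_0$ was arbitrary, this and Lemma \ref{limit}(iii) give the description of $P$, and show that $T\to0$ at $a$ and $b$.

The bounds $|u_z|\le L$ and $u_t\le-\beta/2$ make $T$ locally Lipschitz. So $u|_P$ is smooth up to the graph of $T$ and extends smoothly across it. On the graph $u_t=-\beta$, so $T$ is smooth by the implicit function theorem. Finally (\ref{Tder}) follows by differentiating $u(z,T(z))=0$, since $u_{zt}=u_z\theta_z$ where $u=0$. The assertions for case (S) follow from Lemma \ref{small} and the bound on $\kappa$. \hfill$\square$

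\section{The singular points.}\label{sing}

By Theorem \ref{reg}, for $t>0$ the set $\Sigma_t$ is locally the zero set of the smooth function $|x|^2/4-u(z,t)$, with $u$ replaced by its smooth extension. So it is a smooth hypersurface except possibly at the points $(0,z_0)$ with $t=T(z_0)$ and $T'(z_0)=0$. We call these the \emph{singular points}.

At such a point $u_t=-\beta\neq0$. Hence the nearby $\Sigma_t$ are the level sets of a \textbf{smooth arrival time}. Moreover $\mu^{-1}u(z_0+\mu z,T(z_0)+\mu t)\to-\beta t$ as $\mu\to0$. So the blow-up by Heisenberg dilations is the shrinking cylinder $|x|^2=(4n-2)(-t)$.

\begin{lemma}\label{hopf}
(\emph{strong maximum principle on the axis}) Let $T'(z_0)=0$ and $t_0=T(z_0)$. Then $\theta$ takes both signs in every neighborhood of $(z_0,t_0)$ in $P$. If $\kappa\le0$ in such a neighborhood, then $T''(z_0)<0$.
\end{lemma}

\begin{proof}
Let $f$ be one of $\theta,-\theta,-\kappa$, and suppose that $f\ge0$ in $P$ near $(z_0,t_0)$. We show that $f(z_0,t_0)>0$. By (\ref{Tder}) this gives both assertions.

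We have $\LL_jf\ge-\Lambda f$, with $j=1$ or $j=2$. Also $f>0$ in $P$ near the point. Otherwise the strong maximum principle and analyticity would make $u(\cdot,t)$ affine on a component of $\{u(\cdot,t)>0\}$, although it vanishes at both ends.

Put $N=2\beta+1$ and $h(t)=N(\tau+t_0-t)$, with $\tau$ small. Consider the trapezoid $|z-z_0|\le h(t)$, $t_0-\tau\le t\le t_0$. There $u=\beta(t_0-t)+O(\tau^2)$. So the bottom lies in $P$, and $u\le2\beta\tau$ throughout. The function $g=h^2-(z-z_0)^2$ vanishes on the sides and satisfies
\[
\LL_jg\le-2Nh+4\beta\tau+2h\le0 .
\]
Hence $e^{\Lambda t}f\ge cg$ for some $c>0$, and $g(z_0,t_0)>0$.
\end{proof}

The zeros of $\theta-\eta$ are the points where $u$ is tangent to a travelling wave of slope $\tan\eta$. Sturm's argument controls them.

\begin{lemma}\label{sturm}
(\emph{sign changes}) Let $t_1>0$, or $t_1\ge0$ in case (S), and suppose that $\{T\ge t_1\}$ is an interval. Let $t_1<t_2\le\infty$ and $\eta\in\R$. Every alternating pattern of strict signs which $\theta-\eta$ shows along the curve $t=\min(T(z),t_2)$ over this interval also appears, in the same order, at time $t_1$.
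\end{lemma}

\begin{proof}
Consider the closed region between the line $t=t_1$ and the curve. By the maximum principle for $\LL_1$, each component of $\{\theta\ne\eta\}$ in this region meets the bottom. Join the given points to the bottom within their components. Paths of opposite signs are disjoint, so their order is preserved.
\end{proof}

\subsection{Smooth initial data.}

\begin{theorem}\label{finite}
(\emph{finitely many singularities}) In case (S), the function $T'$ has finitely many zeros. If $u_0'$ has $N$ zeros counted with multiplicity, then $T'$ has at most $N$.
\end{theorem}

\begin{proof}
By Theorem \ref{reg}, $T'>0$ near $a$ and $T'<0$ near $b$. Fix $t_1>0$ so small that $\{T\ge t_1\}$ is an interval $[z_-,z_+]$, with $T>t_1$ inside, whose interior contains all zeros of $T'$. The function $\theta(\cdot,t_1)$ is analytic in $(z_-,z_+)$ and nonzero at the ends. Let $N_1$ be its number of zeros with multiplicity. For small $\eta>0$, each of $\theta(\cdot,t_1)\pm\eta$ has at most $N_1$ zeros.

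Suppose that along one of the curves in Lemma \ref{sturm}, $\theta$ has $k$ zeros separated by points where $\theta\ne0$. It is also nonzero at both ends. For small $\eta$, the functions $\theta+\eta$ and $\theta-\eta$ then have at least $2k$ sign changes in total. Therefore
\begin{equation}\label{count}
k\le N_1 .
\end{equation}
With $t_2=\infty$ this proves finiteness, provided that $T$ is not constant on any interval. The same count with $t_1=0$ then gives the bound $N$.

Suppose, then, that $T\equiv t_0$ on an open interval $I$. We may assume that $I$ omits the midpoint of $[z_-,z_+]$. We claim that for each $z_1\in I$, the function $\theta(z_1,\cdot)$ changes sign only finitely often on $[t_1,t_0)$. Put $\ell=\min(z_1-z_-,z_+-z_1)$ and
\[
W(y,t)=u^+-u^-,\qquad u^\pm=u(z_1\pm y,t),\qquad 0\le y\le\ell .
\]
One of the points $z_1\pm\ell$ has $T=t_1$, and the other has $T>t_1$. By Theorem \ref{reg}, $W(\ell,t)\ne0$ for all $t\ge t_1$. By analyticity, $W(\cdot,t_1)$ has finitely many zeros.

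Let $\Lambda$ bound $|u_{zz}|$ in $P$. At a positive interior maximum of $W(\cdot,t)$ we have $W_t\le\Lambda W$, as we see in three cases.
\begin{itemize}
\item If $u^->0$, then $u_z^+=-u_z^-$ and $u^+_{zz}\le u^-_{zz}$. So $(1+(u_z^+)^2)W_t\le Wu^+_{zz}$.
\item If $u^-\le0<u^+$, then $W_t\le\Lambda u^+\le\Lambda W$.
\item If $u^+\le0$, then $W_t=0$.
\end{itemize}
Negative minima are handled symmetrically. Hence each component of $\{W\ne0\}$ meets the bottom $t=t_1$, either directly or along the side $y=\ell$. Where $\theta(z_1,t)\neq0$, the function $W$ has the sign of $\theta(z_1,t)$ for small $y>0$. As in Lemma \ref{sturm}, the number of sign changes of $\theta(z_1,\cdot)$ is at most that of $W(\cdot,t_1)$. This proves the claim.

Take $N_1+1$ disjoint closed subintervals of $I$. Choose $t_2<t_0$ so that at each of their endpoints, $\theta$ keeps one weak sign on $[t_2,t_0)$. The zeros of $\theta(\cdot,t_2)$ in $I$ are isolated. By (\ref{count}), one of the subintervals contains none of them. The maximum principle shows that $\theta$ keeps one weak sign over that subinterval up to time $t_0$. This contradicts Lemma \ref{hopf}.
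\end{proof}

\begin{remark}
Necks do pinch. Suppose that $u_0\le\eta/2$ on $[-1,1]$, with a fixed bulb on each side. For small $\eta$, the barrier $h$ in Lemma \ref{limit} gives $T(0)\le2\eta/\beta$. The quadratic barriers keep both bulbs alive for a time independent of $\eta$. So $T$ has an interior local minimum $z_0$. If $T''(z_0)>0$, then by (\ref{Tder}) the singular hypersurface is tangent to the cone $|x|^2=2\beta T''(z_0)(z-z_0)^2$, with no logarithmic correction.
\end{remark}

\subsection{Convergence to an ellipsoid.}

\begin{theorem}\label{ellipsoid}
(\emph{the shape at extinction}) In case (U), the function $T$ has exactly one critical point $z_*$, and $T''(z_*)<0$. Put $T_*=T(z_*)$. Then $\Sigma_t$ is a smooth sphere for $0<t<T_*$. As $t\to T_*$, the Euclidean rescalings $(T_*-t)^{-1/2}\big(\Sigma_t-(0,z_*)\big)$ converge smoothly to the ellipsoid
\[
|x|^2+\lambda z^2=4n-2,\qquad\lambda=-(2n-1)\,T''(z_*).
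\]
Every $\lambda>0$ occurs.
\end{theorem}

\begin{proof}
Each $u(\cdot,t)$ is unimodal, so the sets $\{T>t\}$ are intervals. Let $T$ attain its maximum $T_*$ at $z_*$. If $T(z_0)<T_*$, then $u(z,t)<u(z_*,t)$ for $(z,t)$ near $(z_0,T(z_0))$. By unimodality, $\theta$ has one weak sign there, and Lemma \ref{hopf} gives $T'(z_0)\ne0$. Thus all critical points of $T$ have the value $T_*$.

In particular, for $0<t<T_*$, the angle $\theta$ is nonzero near both ends of $\{T\ge t\}$. We now use Angenent's theorem \cite{A1}. It says that a solution of a linear uniformly parabolic equation with smooth coefficients on a rectangle, nonzero on the two sides, has only simple zeros outside a discrete set of times. So there is $t_1\in(0,T_*)$ at which all zeros of $\theta$ are simple. By unimodality there is exactly one. Hence there is $\eta_0>0$ such that for $|\eta|<\eta_0$, the function $\theta(\cdot,t_1)-\eta$ never passes from negative to positive as $z$ increases.

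By Lemma \ref{sturm} the same is true at all later times. Choosing for $\eta$ the value of $\theta$ at a given point, we obtain
\[
\kappa\le0\quad\text{wherever }t>t_1\text{ and }|\theta|<\eta_0 .
\]
This covers a neighborhood in $P$ of every singular point. By Lemma \ref{hopf}, $T''<0$ at every critical point of $T$, so there is only one.

Taylor's formula and (\ref{Tder}) now give, with $y=z-z_*$ and $\tau=T_*-t$,
\[
u=\beta\tau+\tfrac12\beta T''(z_*)y^2+O(|y|^3+|y|\tau+\tau^2).
\]
Also $|y|\le C\sqrt\tau$ on $\Sigma_t$. In the rescaled variables, $(|x|^2-4u)/\tau$ therefore converges to $|x|^2+\lambda z^2-4\beta$. The convergence is locally smooth because $u$ is smooth.

Finally, the Heisenberg dilation
\begin{equation}\label{dil}
u^\mu(z,t)=\mu\,u(z/\mu,t/\mu)
\end{equation}
preserves (\ref{pde}) and (U), and replaces $\lambda$ by $\lambda/\mu$.
\end{proof}

\section{Back to the level set flow.}\label{back}

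It remains to show that $\Sigma_t$ is the weak flow. Only smooth barriers are used, so no comparison principle for (\ref{level}) is needed.

\begin{theorem}\label{ident}
(\emph{uniqueness and non-fattening}) Let $w$ be a bounded weak solution of (\ref{level}) with $w(\cdot,0)<0$ in $\Omega_0$ and $w(\cdot,0)>0$ outside $\overline\Omega_0$. Assume that on each bounded time interval, $w$ has a positive lower bound outside a compact set. Then for $t>0$, $w$ has the same sign as $s-u(z,t)$. In particular $\{w(\cdot,t)=0\}=\Sigma_t$, and this set has empty interior.
\end{theorem}

For a function $G(s,z,t)$ we have $XG=\frac12(G_sx+G_zJx)$. The symmetric part of $(X_iX_jG)$ is
\[
\tfrac12G_sI+\tfrac14\big[G_{ss}\,x\otimes x+G_{sz}(x\otimes Jx+Jx\otimes x)+G_{zz}\,Jx\otimes Jx\big].
\]
Write $\mathcal F[G]$ for the right side of (\ref{level}). If $G_s>0$ and $x\ne0$, then
\begin{equation}\label{red}
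\mathcal F[G]=\beta G_s+s\,\frac{G_{ss}G_z^2-2G_{sz}G_sG_z+G_{zz}G_s^2}{G_s^2+G_z^2}.
\end{equation}
For $G=s-u$ this yields (\ref{pde}). On the axis, if $G_s\ge0$, every admissible $\nu$ gives
\begin{equation}\label{axis}
\beta G_s\le\mathcal F[G]\le nG_s .
\end{equation}

In case (S) we redefine $u$ as $u_0'(a)(z-a)-\beta t$ for $z\le a$, and similarly for $z\ge b$. This does not change the sign of $s-u$ for $t>0$. Let $t_1=0$ in case (S), and let $t_1>0$ in case (U). By Theorem \ref{reg} and Lemma \ref{limit}(iii) there is $c_0>0$ such that on $\{u>-c_0,\ t\ge t_1\}$ the function $u$ is $C^1$, solves (\ref{pde}), and has $u_z$ Lipschitz in $z$ with some constant $C_0$.

\begin{lemma}\label{avoid}
(\emph{avoidance}) If $w<0$ on $\{s<u\}$ at time $t_1$, then this holds for all $t\ge t_1$. The same is true of the property that $w>0$ on $\{s>u\}$.
\end{lemma}

\begin{proof}
Fix $t_2>t_1$. Let $v$ be a mollification of $u$ at scale $\sigma$, using only later times. Below, $o(1)$ refers to $\sigma\to0$. On $\{u>-c_0/2,\ t_1\le t\le t_2\}$ we have, uniformly,
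\[
v=u+o(1),\qquad|v_{zz}|\le C_0,\qquad v_t=v_+\frac{v_{zz}}{1+v_z^2}-\beta+o(1).
\]
Put $d(t)=\delta e^{(C_0+1)(t-t_1)}$, where $\delta$ is small and $\sigma$ is much smaller. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $2\sup|w|$ on $[\delta/2,\infty)$. Note that $\Theta''=0$ wherever $\Theta'=0$.

\emph{Inside.} To avoid the upper bound $nG_s$ in (\ref{axis}), we flatten the barrier at the axis. Let $\rho(0)=0$ and $\rho'(s)=1-(1+s/\sigma)^{-\beta}$. Then $\beta\rho'+s\rho''\le\beta$. For bounded $s$, both $s-\rho$ and $s(1-\rho')$ are $o(1)$. Put $G=\rho(s)-v+d$. In the layer $0\le G\le\delta/2$ we have $v>0$ and $|s-v|\le d+o(1)$. By (\ref{red}), and by (\ref{axis}) on the axis, where $G_s=0$,
\[
\mathcal F[G]\le\beta-s\frac{v_{zz}}{1+v_z^2}+o(1).
\]
Hence in this layer
\[
G_t-\mathcal F[G]\ge(s-v)\frac{v_{zz}}{1+v_z^2}+(C_0+1)d-o(1)>0 .
\]
At time $t_1$, the set $\{G\le\delta/2\}$ is a compact subset of $\{s<u\}$. So $w\le-c+\Theta(G)$ at that time, for some small $c>0$. If this failed before $t_2$, then for small $\eta>0$ the function $w-\Theta(G)-\eta/(t_2-t)$ would have an interior maximum at a point with $G<\delta/2$. That contradicts the subsolution property. Thus $w<0$ on $\{G\le0\}$, and we let $\sigma\to0$ and $\delta\to0$.

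\emph{Outside.} Put $G=s-v-d$. In the layer $-\delta/2\le G\le0$ we have $|s-v_+|\le d$. By (\ref{red}) and the lower bound in (\ref{axis}),
\[
G_t-\mathcal F[G]\le(s-v_+)\frac{v_{zz}}{1+v_z^2}-(C_0+1)d+o(1)<0 .
\]
Take $c>0$ so small that $w\ge c-\Theta(-G)$ at time $t_1$, and also outside a compact set up to time $t_2$. The supersolution property preserves this inequality, by the same argument. So $w>0$ on $\{G\ge0\}$, and again we let $\sigma,\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
In case (S), Lemma \ref{avoid} with $t_1=0$ gives both strict signs.

In case (U), assume that $u_0$ is maximal at $z=0$. The lemma applies equally to the functions $u^\mu$ of (\ref{dil}). By unimodality, $\{s<u^\mu(z,0)\}$ is compactly contained in $\Omega_0$ if $\mu<1$, and contains $\overline\Omega_0$ if $\mu>1$. By continuity, for all small $t_1>0$ we have at time $t_1$
\[
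w<0\ \text{ on }\{s<u^\mu\}\quad(\mu<1),\qquad w>0\ \text{ on }\{s>u^\mu\}\quad(\mu>1).
\]
Lemma \ref{avoid} extends these to all $t>0$. Letting $\mu\to1$ gives both strict signs.

Finally, every point with $s=u$ and $t>0$ is a limit in space-time of points with $s<u$, and also of points with $s>u$. Hence $w=0$ there.
\end{proof}

\subsection{Questions left open.}

We have not shown that the critical points of $T$ in Theorem \ref{finite} have finite order. Nor have we treated hypersurfaces of revolution which are not graphs over the axis, such as tori. The main question is whether Theorem \ref{ellipsoid} has a counterpart for convex bodies without symmetry. There the flow does not reduce to an equation in one space variable, and our methods do not apply.

\end{document}
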